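\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}
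\title{Complete asymptotics of pulled and pushmi-pullyu fronts\\ in nonlocal reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the large time behaviour of one-dimensional monostable reaction-diffusion equations with integral diffusion, when the slowest travelling wave moves at the linear speed. For pulled fronts, the position was known up to $o(1)$. At the transition between pulled and pushed fronts, the logarithmic delay itself was an open question. We prove in both cases, with no structural assumption on the reaction term, that the position and the shape of the front have expansions to all orders in $t^{-1/2}$ and $\ln t$. We compute the coefficients of $t^{-1/2}$ and $t^{-1}\ln t$, and we find the optimal order of the expansion in terms of the decay of the initial datum. The proof also applies to the Laplacian. It then establishes the complete expansion predicted by Graham for the classical Fisher-KPP equation.
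\end{abstract}

\section{Introduction}
\subsection{Model and question}
We are interested in the solutions of
\begin{equation}\label{eq}
u_t+\JJ u=f(u),\qquad t>0,\ x\in\RR .
\end{equation}
Our main concern is the \emph{nonlocal case}
$$
\JJ u(x)=\int_\RR K(x-y)\bigl(u(x)-u(y)\bigr)\,dy,
$$
where $K$ is smooth, even, positive on $(-1,1)$ and zero elsewhere. The \emph{local case} $\JJ=-\partial_{xx}$ is treated at the same time. The function $f$ is smooth and positive on $(0,1)$, with $f(0)=f(1)=0$ and $f'(1)<0<f'(0)$. We extend it to $\RR$ with bounded derivatives. No inequality between $f(u)$ and $f'(0)u$ is required.

Define $\Lambda$ by $\JJ e^{sx}=-\Lambda(s)e^{sx}$, so that $\Lambda(s)=\int K(y)(\cosh sy-1)\,dy$ or $\Lambda(s)=s^2$. The linear speed is $c_K=\min_{s>0}(\Lambda(s)+f'(0))/s$, and the minimum is reached at one point $\lambda$. We set
$$
D(s)=\Lambda(s)-c_Ks+f'(0),\qquad d_i=\Lambda^{(i)}(\lambda)/i!,\qquad d=d_2>0 .
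$$
A travelling wave with speed $c$ is a nonincreasing solution of
\begin{equation}\label{wave}
\JJ\varphi-c\varphi'=f(\varphi),\qquad\varphi(-\infty)=1,\quad\varphi(+\infty)=0 .
\end{equation}
The admissible speeds form a half line $[c_*,+\infty)$, with $c_*\ge c_K$. If $c_*>c_K$ the front is pushed; its exponential convergence to a wave is the subject of \cite[Chapter 5]{R}. We deal with the remaining case, and assume throughout that
\begin{center}
\emph{Problem \eqref{wave} has a nonincreasing solution $\varphi$ for $c:=c_K$.}
\end{center}
We will see in Lemma \ref{l:wave} that, after a translation,
\begin{equation}\label{dich}
\varphi(z)\sim z^\ell e^{-\lambda z}\quad\hbox{as }z\to+\infty,\qquad\hbox{with }\ell\in\{0,1\}.
\end{equation}
The front is \emph{pulled} if $\ell=1$, as happens for Fisher-KPP terms. It is \emph{pushmi-pullyu} if $\ell=0$. We set
$$
n=2\ell+1,\qquad\gamma=\frac n{2\lambda},\qquad\psi=-\varphi' .
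$$
The case $\ell=0$ occurs for every kernel. Indeed, choose $\lambda>0$, $c=\Lambda'(\lambda)$ and
$$
f(u)=u(1-u)\biggl(c\lambda-\int_\RR K(y)\frac{e^{\lambda y}-1}{1-u+ue^{\lambda y}}\,dy\biggr).
$$
The last factor increases with $u$ and equals $c\lambda-\Lambda(\lambda)>0$ at $u=0$. So $f$ is admissible and $c=c_K$, and one checks that $\varphi(z)=1/(1+e^{\lambda z})$ solves \eqref{wave}.

The initial datum $u_0$ is continuous, not identically zero, and satisfies
\begin{equation}\label{data}
0\le u_0\le1,\qquad u_0(x)=O(x^{-p}e^{-\lambda x})\ \hbox{ as }x\to+\infty,\qquad\beta_0:=\frac{p-\ell-1}2>0 .
\end{equation}
If $u_0$ is compactly supported, or vanishes for large $x$, then $\beta_0$ is arbitrarily large. The question is to locate, as precisely as possible,
$$
X_\theta(t)=\sup\{x:\ u(t,x)=\theta\},\qquad0<\theta<1 .
$$

\subsection{Results}
The main theorem of Roquejoffre's monograph \cite{R} says that $X_\theta(t)-ct+\frac3{2\lambda}\ln t$ converges for pulled fronts. The next terms, and the whole pushmi-pullyu case, are left open there. Here is the answer to both questions.

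\begin{theorem}\label{t:main}
Assume \eqref{data}. There exist $x_\infty\in\RR$, polynomials $s_j(\tau)$ of degree at most $j/2$, and functions $w_j(\tau,z)$, polynomial in $\tau$ of degree at most $j/2-1$, with the following property. For every $\beta\in(0,\beta_0)$, if
$$
X(t)=ct-\frac n{2\lambda}\ln t+x_\infty+\sum_{1\le j\le2\beta}\frac{s_j(\ln t)}{t^{j/2}},
$$
then, uniformly in $x\ge0$,
\begin{equation}\label{main}
u(t,x)-\varphi\bigl(x-X(t)\bigr)-\sum_{2\le j\le2\beta}\frac{w_j\bigl(\ln t,x-X(t)\bigr)}{t^{j/2}}=O(t^{-\beta}).
\end{equation}
The $w_j$ are smooth, decay exponentially as $z\to\pm\infty$, and vanish at $z=0$. The terms of index $j$ depend on $u_0$ only through $\lfloor j/2\rfloor$ real numbers. The coefficients of $\tau^{\lfloor j/2\rfloor}$ in $s_j$ and of $\tau^{\lfloor j/2\rfloor-1}$ in $w_j$ do not depend on $u_0$. In particular $s_1=a_1$ and $s_2=a_2\tau+\mathrm{const}$, where
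\begin{equation}\label{coef}
a_1=-\frac{n(n+1)\sqrt\pi}{4\lambda^2\sqrt d},\qquad
a_2=\frac{n^2}{8\lambda^3d}\biggl(\frac{3n+1}2-2n\ln2+\frac{\lambda d_3}d\biggr).
\end{equation}
\end{theorem}
The normalisation $w_j(\tau,0)=0$ makes the expansion unique. So, if \eqref{data} holds for all $p$, we obtain a complete asymptotic series. As $\varphi'<0$, the implicit function theorem turns \eqref{main} into an expansion of each $X_\theta$ to the same order. Its first terms are as follows.

\begin{corollary}\label{c:level}
Assume $\beta_0>1$ and set $x_\theta=x_\infty+\varphi^{-1}(\theta)$. For pulled fronts,
$$
X_\theta(t)=ct-\frac3{2\lambda}\ln t+x_\theta-\frac{3\sqrt\pi}{\lambda^2\sqrt{d\,t}}+\frac9{8\lambda^3d}\Bigl(5-6\ln2+\frac{\lambda d_3}d\Bigr)\frac{\ln t}t+O\Bigl(\frac1t\Bigr).
$$
For pushmi-pullyu fronts,
$$
X_\theta(t)=ct-\frac1{2\lambda}\ln t+x_\theta-\frac{\sqrt\pi}{2\lambda^2\sqrt{d\,t}}+\frac1{8\lambda^3d}\Bigl(2-2\ln2+\frac{\lambda d_3}d\Bigr)\frac{\ln t}t+O\Bigl(\frac1t\Bigr).
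$$
\end{corollary}
The range of $\beta$ cannot be enlarged, except possibly by its endpoint.

\begin{theorem}\label{t:sharp}
Assume that $u_0(x)\sim x^{-p}e^{-\lambda x}$ as $x\to+\infty$, and that $2\beta_0\notin\NN$. There is $a\ne0$ such that, for $\beta<\beta_0$ close to $\beta_0$ and for bounded $x-X(t)$, the left side of \eqref{main} equals $(a+o(1))\,t^{-\beta_0}\psi(x-X(t))$.
\end{theorem}
Since $p$ may be slightly increased, this shows for every $p$ that Theorem \ref{t:main} fails for $\beta>\beta_0$.

\subsection{Organisation of the paper}
The guiding idea is that, at distance $\sqrt t$ ahead of the front, the ratio $u/\varphi$ behaves like a radial solution of the heat equation in $\RR^n$. The decay $t^{-n/2}$ of such a solution produces the logarithmic delay, and its higher modes produce the free constants of the expansion. Section \ref{s:wave} studies the wave. Section \ref{s:app} builds a family of approximate solutions, with one parameter for each mode. In Section \ref{s:bar}, radial sub- and super-solutions of the heat equation are converted into barriers for \eqref{eq}. The cost of this conversion is proportional to their distance to the Gaussian. It can therefore be repeated at every order, which is done in Section \ref{s:conv}. Earlier work is discussed in Section \ref{s:bib}.

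Two known facts are used; see \cite[Chapter 2]{R} for the nonlocal case and \cite{AW} for the local one. The first is the \emph{comparison principle}. Consider a bounded sub-solution and a bounded super-solution on $\RR$, on a half line, or on an interval with Lipschitz moving ends. They remain ordered if they are so initially and on the strips of width 1 adjacent to the boundary. The second is the \emph{hair trigger effect}: a solution with a continuous nonzero datum in $[0,1]$ tends to 1 locally uniformly.

We write $A\lesssim B$ for $A\le CB$ with $C$ independent of time and space, and $\langle z\rangle=(1+|z|^2)^{1/2}$. We fix a smooth nondecreasing function $\chi$, equal to 0 on $\RR_-$ and to 1 on $[1,+\infty)$, and we set $\vartheta(z)=1-\chi(z-1)$.

\section{The wave with bottom speed}\label{s:wave}
Let
$$
\LL=-\JJ+c\partial_z+f'(0),\qquad\MM=-\JJ+c\partial_z+f'(\varphi),\qquad\II v=e^{\lambda z}\LL(e^{-\lambda z}v).
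$$
We have $\LL e^{-sz}=D(s)e^{-sz}$ and $\MM\psi=0$. In the local case $\II v=v''$. In the nonlocal case $\II v(z)=\int e^{\lambda y}K(y)\bigl(v(z-y)-v(z)+yv'(z)\bigr)dy$. In both cases,
\begin{equation}\label{taylor}
\II v(z)=\sum_{2\le i<I}(-1)^id_iv^{(i)}(z)+O\Bigl(\sup_{[z-1,z+1]}|v^{(I)}|\Bigr).
\end{equation}
Thus $\II$ maps the polynomials onto themselves, and its kernel there consists of the affine ones.

A nonnegative solution of $\MM w=0$ which vanishes at one point vanishes identically. In the nonlocal case this is because $K*w=0$ at such a point. We call this the strong maximum principle. Also, since $c>0$, all our equations can be solved for their highest derivative. So exponential bounds on a solution, and on the derivatives of the right side, pass to the derivatives of the solution.

Let $\cE$ be the space of smooth functions all of whose derivatives are $O\bigl(\min(e^{\delta z},e^{-(\lambda+\delta)z})\bigr)$, for some $\delta>0$ depending on the function. Let $\cY$ be the space of functions $w=\chi e^{-\lambda z}P+\phi$, with $P$ a polynomial and $\phi\in\cE$. We call $[w]:=P$ the \emph{tail} of $w$. The product of two elements of $\cY$ lies in $\cE$.

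\subsection{Behaviour at infinity}
\begin{lemma}\label{l:laplace}
There is $\delta_0>0$ with the following property. Let $0<a<b'<b\le\lambda+\delta_0$. Assume that $w=O(e^{-az})$ and $\LL w=O(e^{-bz})$ as $z\to+\infty$, with all derivatives. Then $w=P(z)e^{-\lambda z}+O(e^{-b'z})$, with all derivatives, for some affine $P$.
\end{lemma}
\begin{proof}
The double zero $\lambda$ is the only real zero of $D$. Let $s=\sigma+i\omega$ with $\omega\neq0$. If $0\le\sigma<\lambda$, then $|\mathrm{Im}\,\Lambda(s)|\le|\omega|\Lambda'(\sigma)<c|\omega|$. If $\sigma=\lambda$, then $\mathrm{Re}\,D(s)<D(\lambda)=0$. Moreover $|D|\to\infty$ at infinity in vertical strips. So $\lambda$ is the only zero in some strip $0\le\mathrm{Re}\,s\le\lambda+\delta_0$. For small $\mathrm{Re}\,s>0$ we have $\int e^{sz}\chi w=D(s)^{-1}\int e^{sz}\LL(\chi w)$. The right side is meromorphic for $0<\mathrm{Re}\,s<b$ and decreases rapidly on vertical lines. It remains to invert the Laplace transform and shift the line of integration.
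\end{proof}

\begin{lemma}\label{l:wave}
We have $\psi>0$ and $|\psi'|\lesssim\psi$. Moreover $\varphi-(1-\chi)\in\cY$, and its tail is affine and nonzero.
\end{lemma}
\begin{proof}
The strong maximum principle gives $\psi>0$. In the local case, $y=\psi'/\psi$ is a global solution of $y'+y^2+cy=-f'(\varphi)$, hence is bounded. In the nonlocal case $c\psi'+K*\psi\le cB\psi$ for some $B$, so that $e^{-Bz}\psi$ is nonincreasing. Therefore $K*\psi\gtrsim\psi(z-\frac14)$ on $[z,z+\frac14]$. Integrating $c(e^{-Bz}\psi)'\le-e^{-Bz}K*\psi$ over this interval gives $\psi(z)\gtrsim\psi(z-\frac14)$. Hence $K*\psi\lesssim\psi$, and the equation gives $|\psi'|\lesssim\psi$.

Near $-\infty$, the function $1-\varphi$ solves a linear equation whose zero order coefficient tends to $f'(1)<0$. The maximum principle bounds it by $Ce^{\delta z}$. Next, $\int_z^{+\infty}\JJ\varphi\le0$, because $\varphi$ is nonincreasing and $K$ is even. So \eqref{wave} yields $\int_z^{+\infty}f(\varphi)\le c\varphi(z)$, and $\varphi$ decays exponentially at $+\infty$. As $\LL\varphi=O(\varphi^2)$, finitely many applications of Lemma \ref{l:laplace} show that $\varphi-(1-\chi)\in\cY$, with an affine tail.

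Finally, write $\LL\varphi+V\varphi=0$ with $V=O(\varphi)$, and let $\underline w=e^{-\lambda z}(1+e^{-\lambda z/2}-\e z)$. Since $D(3\lambda/2)>0$, we have $(\LL+V)\underline w>0$ for $z\ge R$, with $R$ independent of $\e\in(0,1)$. So $\underline w/\varphi$, which is negative for large $z$, cannot reach a positive maximum over $[R-1,+\infty)$ at a point $z\ge R$. Hence $\underline w\le C\varphi$ for $z\geq R$, with $C$ independent of $\e$. Letting $\e\to0$ gives $\varphi\gtrsim e^{-\lambda z}$ there.
\end{proof}
This proves \eqref{dich}. We write $[\varphi]$ for the tail of $\varphi-(1-\chi)$. The tail $[\psi]$ has degree $\ell$ and leading coefficient $\lambda$. The operator $\MM$ maps $\cY$ into itself, and $[\MM w]=\II[w]$.

\subsection{Inverting the linearised operator}
\begin{proposition}\label{p:onto}
The operator $\MM:\cY\to\cY$ is onto, and its kernel is $\RR\psi$.
\end{proposition}
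\begin{proof}
Let $w\in\cY$ solve $\MM w=0$. The ratio $w/\psi$ has a limit $l\in[-\infty,+\infty]$ at $+\infty$. Choose $R$ such that $f'(\varphi)<0$ on $(-\infty,-R]$. By the maximum principle, an inequality $w\le k\psi$ on $[-R,+\infty)$ extends to $\RR$. So, if $\sup w/\psi>l$, the supremum is attained, and the strong maximum principle makes $w/\psi$ constant. The same holds if $\inf w/\psi<l$. Hence $w\in\RR\psi$.

Let us solve $-\MM w=F$. As $\II$ is onto on polynomials, we may assume $F\in\cE$. The function $w_0=\chi ze^{-\lambda z}$ satisfies $\MM w_0\in\cE$. For small $\delta$, both $F$ and $\MM w_0$ are $O(\varrho)$, where $\varrho=\min(e^{\delta z},e^{-(\lambda+\delta)z})$. Let $\bar w$ be smooth and positive, equal to $e^{\delta z}$ near $-\infty$ and to $e^{-\lambda z}(1-e^{-\delta z})$ near $+\infty$. For small $\delta$ we have $-\MM\bar w\gtrsim\varrho$ outside a compact set. So there is a nonnegative $B\in C_c^\infty(\RR)$ with $(B-\MM)\bar w\gtrsim\varrho$ everywhere. The semigroup $e^{t(\MM-B)}$ preserves positivity, whence $\int_0^\infty e^{t(\MM-B)}\varrho\,dt\lesssim\bar w$. Thus, for continuous $g=O(\varrho)$, the function $\cR g=\int_0^\infty e^{t(\MM-B)}g\,dt$ is $O(\bar w)$ and solves $(B-\MM)\cR g=g$. By this equation, $B\cR$ is compact on the space $\mathcal X$ of continuous functions supported in $\mathrm{supp}\,B$.

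For $(a,g)\in\RR\times\mathcal X$, the function $w=aw_0+\cR(F+a\MM w_0+g)$ solves $-\MM w=F$ if and only if
$$
g-B\cR g-aB\cR\MM w_0=B\cR F .
$$
In that case $w\in\cY$, by Lemma \ref{l:laplace}. The left side defines a Fredholm operator of index 1 from $\RR\times\mathcal X$ to $\mathcal X$. When $F=0$, the map $(a,g)\mapsto w$ sends its kernel into $\RR\psi$. This map is injective: $w=0$ forces $a=0$, because $\bar w=o(w_0)$ at $+\infty$, and then $g=0$. So the kernel has dimension at most 1, and the operator is onto.
\end{proof}
We denote by $\Theta\in\cY$ the solution of $\MM\Theta=\psi$ with $\Theta(0)=0$.

\section{Approximate solutions}\label{s:app}
Let $x_0$ be a constant, to be chosen later. From now on
$$
z=x-ct+\gamma\ln t-x_0,\qquad\tau=\ln t,\qquad\eta=z/\sqrt t .
$$
In the variables $(t,z)$, equation \eqref{eq} reads
$$
\cN u:=u_t+\frac\gamma tu_z+\JJ u-cu_z-f(u)=0 .
$$
Its linearisation at 0, written for $v=e^{\lambda z}u$, is
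\begin{equation}\label{lin}
v_t+\frac\gamma t(v_z-\lambda v)=\II v .
\end{equation}
Even functions of $\eta$ are identified with radial functions on $\RR^n$, and $\Delta$ is the Laplacian of $\RR^n$. We set $G(\eta)=e^{-\eta^2/4d}$ and $G_k=\Delta^kG$.

\subsection{The formal series}
\paragraph{Near the front.} We look for a formal solution $(\varphi+w)(z-s)$ of $\cN u=0$, with
$$
s=\sum_{j\ge1}t^{-j/2}s_j(\tau),\qquad w=\sum_{j\ge2}t^{-j/2}w_j(\tau,z),\qquad s_j\in\RR[\tau],\quad w_j\in\cY[\tau],\quad w_j(\tau,0)=0 .
$$
The equation is
\begin{equation}\label{inner}
\MM w=w_t+\Bigl(\frac{ds}{dt}-\frac\gamma t\Bigr)(\psi-w_z)-\bigl(f(\varphi+w)-f(\varphi)-f'(\varphi)w\bigr).
\end{equation}
At order $t^{-j/2}$, the right side only involves the $s_i$ and $w_i$ with $i\le j-2$. So, by Proposition \ref{p:onto}, $w_j$ is uniquely determined by $s_1,\dots,s_{j-2}$. For instance $w_2=-\gamma\Theta$, and $w_3=-\frac12s_1\Theta$ if $s_1$ is constant. Taylor's formula gives
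$$
(\varphi+w)(z-s)=\varphi+\sum_{j\ge1}t^{-j/2}u_j(\tau,z),\qquad u_j\in\cY[\tau],
$$
where $u_j-s_j\psi$ only depends on $s_1,\dots,s_{j-1}$. In this subsection the term of index 0 is $\varphi$, with tail $[\varphi]$. The nonlinear terms have no tail, so $\sum_{j\ge0}t^{-j/2}[u_j]$ is a formal solution of \eqref{lin}.

\paragraph{In the diffusive zone.} We look for a formal solution $v=\sum_{j\ge0}t^{(\ell-j)/2}\Phi_j(\tau,\eta)$ of \eqref{lin}, with $\Phi_0=\eta^\ell G$. Set $\cH=-d\partial_{\eta\eta}-\frac\eta2\partial_\eta$ and $\nu_j=(\ell+1+j)/2$. By \eqref{taylor}, the equations are
\begin{equation}\label{outer}
(\partial_\tau+\cH-\nu_j)\Phi_j=-\gamma\,\partial_\eta\Phi_{j-1}+\sum_{i=3}^{j+2}(-1)^id_i\,\partial_\eta^i\Phi_{j+2-i},\qquad\eta\ge0 .
\end{equation}
We ask that $\Phi_j\in\cO[\tau]$, where $\cO$ is $e^{-\eta^2/8d}$ times the Schwartz space of $[0,+\infty)$. The boundary operator is $\cB\Phi=\Phi(0)$ if $\ell=1$, and $\cB\Phi=-\Phi'(0)$ if $\ell=0$.

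The factor $e^{-\eta^2/8d}$ conjugates $\cH$ to a harmonic oscillator. With the condition $\cB\Phi=0$, its eigenvalues are the $\nu_{2k}$, $k\ge0$, with eigenfunctions $\eta^\ell G_k$. Moreover $\cH-\nu_j$ is invertible in $\cO$ on the complement of its kernel. Consequently, \eqref{outer} can be solved in $\cO[\tau]$ for any datum $\cB\Phi_j\in\RR[\tau]$. One removes the boundary datum, uses a finite Neumann series in $\partial_\tau$ on the complement of the kernel, and integrates in $\tau$ on the kernel. If $j$ is odd, the solution is unique and the degree in $\tau$ does not increase. If $j=2k$, the degree increases by at most one, and the component of $\Phi_{2k}(0,\cdot)$ on $\eta^\ell G_k$ is free. We call it $\alpha_k$.

\paragraph{Matching.} Expanding the $\Phi_j$ at $\eta=0$ turns $v$ into another formal solution $\sum_{j\ge0}t^{-j/2}P_j$ of \eqref{lin}, with
$$
P_j(\tau,z)=\sum_{i=0}^{j+\ell}\partial_\eta^i\Phi_{j+\ell-i}(\tau,0)\frac{z^i}{i!} .
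$$
\begin{proposition}\label{p:formal}
For every real sequence $\alpha=(\alpha_k)_{k\ge1}$, there are solutions of \eqref{inner} and \eqref{outer} such that $[u_j]=P_j$ for all $j$. They are polynomials in $\tau$ and the $\alpha_k$. Give $\tau$ the weight 2 and $\alpha_k$ the weight $2k$. Then $s_j$ and $\Phi_j$ have weight at most $j$, and $w_j$ has weight at most $j-2$. Adding $a$ to $\alpha_k$ adds $a\eta^\ell G_k$ to $\Phi_{2k}$.
\end{proposition}
\begin{proof}
Assume that $s_i$ and $\Phi_i$ are known for $i<j$. We solve \eqref{outer} with
\begin{equation}\label{bc}
\Phi_j(\tau,0)=[u_{j-1}](\tau,0)\ \hbox{ if }\ell=1,\qquad\partial_\eta\Phi_j(\tau,0)=\partial_z[u_{j+1}](\tau,0)\ \hbox{ if }\ell=0 .
\end{equation}
The second datum is indeed already known. When $\ell=0$, the derivatives of $\varphi$ have constant tails, so only $w(z-s)$ contributes to it. Since $w=O(t^{-1})$, this contribution only involves $s_1,\dots,s_{j-1}$. We then choose $s_j$ so that
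\begin{equation}\label{sj}
\partial_z^\ell[u_j](\tau,0)=\partial_\eta^\ell\Phi_j(\tau,0),
\end{equation}
which is possible because $\partial_z^\ell[\psi]=\lambda$.

By \eqref{bc} and \eqref{sj}, the polynomials $[u_j]$ and $P_j$ have the same affine part in $z$, for every $j$. By \eqref{lin}, both sequences satisfy $\II P_j=\bigl(\partial_\tau-\frac{j-2}2+\gamma(\partial_z-\lambda)\bigr)P_{j-2}$. So they coincide, by induction.

The weights also follow by induction. Equation \eqref{inner} gives the bound for $w_j$. The right sides of \eqref{outer} and \eqref{bc} then have weight at most $j-1$. All weights being even, this means at most $j-2$ when $j$ is even. The bounds for $\Phi_j$ and $s_j$ follow. These right sides do not involve $\alpha_k$ when $j\le2k$, whence the last assertion.
\end{proof}

\subsection{The first two coefficients}\label{s:coef}
We prove \eqref{coef}. A rescaling of space reduces the computation to $d=1$. Define $b$ by $[\varphi]=z+b$ if $\ell=1$, and by $[\Theta]=\lambda(z^2/2+bz)+\mathrm{const}$ if $\ell=0$. We use the functions
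$$
Y_\nu(\eta)=2^{1/2-\nu}\pi^{-1/2}e^{-\eta^2/8}\,\mathsf D_{2\nu-1}(\eta/\sqrt2),
$$
where $\mathsf D$ is the parabolic cylinder function. They belong to $\cO$, as do their derivatives in $\nu$, which we denote by dots. They satisfy
$$
\cH Y_\nu=\nu Y_\nu,\qquad Y_\nu'=-Y_{\nu+1/2},\qquad Y_\nu(0)=y(\nu):=1/\Gamma(1-\nu).
$$
Hence $(\cH-\nu)\dot Y_\nu=Y_\nu$ and $(\cH-\nu)\ddot Y_\nu=2\dot Y_\nu$. Also $\cB Y_{\nu_j+\sigma}=y(1+j/2+\sigma)$ in both cases. The function $y$ vanishes at the positive integers, and, $\gamma_E$ being Euler's constant,
$$
\dot y(1)=-1,\qquad\dot y(2)=1,\qquad\dot y(3)=-2,\qquad\ddot y(2)=2-2\gamma_E,
$$
$$
y(\tfrac32)=-\frac1{2\sqrt\pi},\qquad y(\tfrac52)=\frac3{4\sqrt\pi},\qquad\dot y(\tfrac32)=(2-\gamma_E-2\ln2)\,y(\tfrac32).
$$
We have $\Phi_0=C_0Y_{\nu_0}$ with $C_0=(\ell+1)\sqrt\pi$. Then \eqref{outer} gives, for some constants $k_1$ and $k_2$,
\begin{align*}
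\Phi_1/C_0&=\gamma\dot Y_{\nu_1}+d_3Y_{\nu_1+1}+k_1Y_{\nu_1},\\
\Phi_2/C_0&=\tfrac12\gamma^2\ddot Y_{\nu_2}+(\gamma k_1-k_2)\dot Y_{\nu_2}+\gamma d_3\dot Y_{\nu_2+1}+k_2\tau Y_{\nu_2}+\tilde Y .
\end{align*}
Here $\tilde Y$ is a combination of $Y_{\nu_2}$, $Y_{\nu_2+1}$, $Y_{\nu_2+2}$ with constant coefficients, so that $\cB\tilde Y=0$. Since $u_1=a_1\psi$, equation \eqref{sj} gives $\lambda a_1=-C_0\gamma$.

Modulo derivatives of $\varphi$, we have $u_2=-\gamma\Theta$ and $u_3=a_1(\gamma\Theta'-\frac12\Theta)$. So, for $\ell=0$, the data in \eqref{bc} are $-b/2$ and $\lambda a_1(\gamma-b)$. For $\ell=1$ they are $b$ and $a_1(\lambda b-1)$. In both cases this reads
$$
\cB\Phi_1=\frac{C_0b}{2\sqrt\pi},\qquad\cB\Phi_2=C_0\gamma\Bigl(\frac{\ell+1}{2\lambda}-b\Bigr),
$$
that is,
$$
\gamma(2-\gamma_E-2\ln2)-\tfrac32d_3+k_1=-b,\qquad\gamma^2(1-\gamma_E)+\gamma k_1-k_2-2\gamma d_3=\gamma\Bigl(\frac{\ell+1}{2\lambda}-b\Bigr).
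$$
The constant $b$ cancels, and $k_2=\gamma\bigl(\gamma(2\ln2-1)-\frac{d_3}2-\frac{\ell+1}{2\lambda}\bigr)$. Finally, the coefficient of $\tau$ in \eqref{sj} gives $\lambda a_2=C_0k_2\,\partial_\eta^\ell Y_{\nu_2}(0)=-nk_2/2$. Undoing the rescaling yields \eqref{coef}.

\subsection{From series to functions}
Fix integers $N\ge\beta_0+1$ and $J=2N+4$, and define
$$
U(t,z)=\chi e^{-\lambda z}\sum_{j=0}^{J+\ell}t^{(\ell-j)/2}\Phi_j(\tau,\eta)+\bigl(\varphi-\chi e^{-\lambda z}P_0\bigr)+\sum_{j=1}^Jt^{-j/2}\bigl(u_j-\chi e^{-\lambda z}P_j\bigr).
$$
Let $\delta\in(0,\lambda/2)$ be smaller than the exponents of the finitely many elements of $\cE$ that appear here. Let $\rho$ be smooth and positive, with $\rho=1$ on $\RR_-$ and, for $z\ge1$,
$$
\rho(z)=e^{-\lambda z}\ \hbox{ if }\ell=1,\qquad\rho(z)=e^{-(\lambda+\delta)z}\ \hbox{ if }\ell=0 .
$$
Set $E(\eta)=\langle\eta\rangle^{-m}$ with $m=p+\ell=n+2\beta_0$. In estimates for functions of $(t,z)$, the letter $E$ stands for $E(\max(z,0)/\sqrt t)$. We also set
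$$
Z(z)=\chi(z)z^\ell e^{-\lambda z},\qquad W=\varphi E,\qquad\Omega=\psi E+t^{-3/4}\un_{z\le0}.
$$
Both $W$ and $\Omega$ are comparable to $ZE$ for $z\ge1$. By Lemma \ref{l:wave}, they change by bounded factors under bounded translations. We have $\langle z\rangle^C\varphi^2\lesssim\rho E$ on $\RR_+$, for every $C$.

\begin{proposition}\label{p:U}
For large $t$ we have $|\cN U|\lesssim t^{-N-2}W$, and
\begin{align}
|U-ZG|+|U_z+\lambda ZG|&\lesssim(\rho+t^{-1/3}\varphi)E&&(z\ge0),\label{U1}\\
|U-\varphi|+|U_z+\psi|&\lesssim(\eta^2+t^{-1/3})\varphi&&(z\ge0),\label{U2}\\
|U-\varphi|+|U_z+\psi|&\lesssim t^{-1/2}\psi+t^{-9/10}e^{\delta z}&&(z\le0).\label{U3}
\end{align}
Let $\tilde U$ be obtained by adding $a$ to $\alpha_k$. Then
\begin{equation}\label{U4}
|\tilde U-U|\lesssim t^{-k}(\ln t)^C\,\Omega,\qquad\tilde U-U=t^{-k}Z\bigl(aG_k+O(t^{-1/5})E\bigr)\ \hbox{ for }z\ge t^{1/4}.
\end{equation}
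\end{proposition}
\begin{proof}
Taylor's formula for the $\Phi_j$ gives, with all derivatives,
\begin{equation}\label{U5}
U=\varphi+\sum_{j=1}^Jt^{-j/2}u_j+O\bigl(t^{-(J+1)/2}(\ln t)^C\langle z\rangle^Ce^{-\lambda z}\bigr)\un_{z\ge0}.
\end{equation}
So \eqref{inner} yields $\cN U=O(t^{-J/2})W$ for $z\le\ln^2t$. For $z\ge\ln^2t$, the elements of $\cE$ and the nonlinear terms are $O(t^{-J})W$, and the same bound follows from \eqref{taylor} and \eqref{outer}.

Estimates \eqref{U1}--\eqref{U3} are read from the definition of $U$. One uses that $\Phi_1$ and $u_1=a_1\psi$ do not depend on $\tau$, and that $|\psi'|\lesssim\psi$. For \eqref{U4}, note that $\Phi_j$ and $u_j$ are unchanged for $j<2k$, and that $w_j$ is unchanged for $j\le2k+1$. Hence $u_{2k}$ and $u_{2k+1}$ only change by combinations of $\psi$ and $\psi'$.
\end{proof}
In particular $|U_z|\lesssim\Omega$. Moreover, for $z\le t^{1/4}$ and bounded $\xi'\le\xi$,
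\begin{equation}\label{mono}
U(t,z-\xi)-U(t,z-\xi')\ge(\xi-\xi')\bigl(c_0\psi(z)-Ct^{-9/10}\un_{z\le0}\bigr),
\end{equation}
where $c_0>0$ only depends on a bound for $|\xi|$ and $|\xi'|$.

\section{Heat kernels, barriers}\label{s:bar}
\subsection{The heat equation in self-similar variables}
Let $\cA=d\Delta+\frac12\eta\cdot\nabla+\frac n2$ on $\RR^n$, so that $\cA G_k=-kG_k$. Its semigroup is
$$
S(s)g(\eta)=\int_{\RR^n}\mathcal G_s(\eta-e^{-s/2}\eta')g(\eta')\,d\eta',\qquad\mathcal G_s(\eta)=\frac{e^{-|\eta|^2/4d(1-e^{-s})}}{(4\pi d(1-e^{-s}))^{n/2}} .
$$
Let $\|g\|_j$ be the supremum of $|\partial^\iota g|/E$ over $\RR^n$ and over $|\iota|\le j$. We have $\cA E=(-\beta_0+o(1))E$ at infinity, and we fix $B_0$ such that $\cA E\le(B_0-1)E$ everywhere. For bounded $s$, the operator $S(s)$ is bounded in each of these norms. For $1\le s\le2$ we have $\|S(s)g\|_1\lesssim\|g\|_0$, and
\begin{equation}\label{small}
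\|S(s)g\|_0\lesssim\sigma\sup|g|\quad\hbox{if $g$ is supported in }\{|\eta|\le\sigma\},\ \sigma\le1 .
\end{equation}
The adjoint of $\cA$ has a radial polynomial eigenfunction of degree $2k$, with eigenvalue $-k$. For $k<\beta_0$, integration against it defines a linear form $\pi_k$ which is bounded for $\|\cdot\|_0$. We normalise it by $\pi_k(G_{k'})=\delta_{kk'}$, and we have $\pi_kS(s)=e^{-ks}\pi_k$.

\begin{lemma}\label{l:spec}
Let $0\le\beta\le\beta_0$, with $2\beta_0\notin\NN$ if $\beta=\beta_0$. If $g$ is radial and $\pi_k(g)=0$ for all $k\le\beta$, then $\|S(s)g\|_0\lesssim e^{-\beta s}\|g\|_0$. If in addition $\beta=\beta_0$ and $g=o(E)$ at infinity, then $\|S(s)g\|_0=o(e^{-\beta_0s})$.
\end{lemma}
\begin{proof}
Let $s\ge1$, $j=\lfloor2\beta\rfloor$ and $y=e^{-s/2}\eta'$. All moments of $g$ of degree at most $j$ vanish. So we may subtract from $\mathcal G_s(\eta-y)$ its Taylor polynomial of degree $j$ in $y$. The difference is at most a multiple of
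$$
\min(|y|^j,|y|^{j+1})E(\eta)+\un_{|y|\ge\langle\eta\rangle/2}\,\mathcal G_s(\eta-y).
$$
On the support of the second term, $E(\eta')\lesssim e^{-ms/2}E(\eta)$, while $\int\mathcal G_s(\eta-y)\,d\eta'=e^{ns/2}$. So this term contributes $O(e^{-\beta_0s})E$. In the first term, if $\beta<\beta_0$, we bound the minimum by $|y|^{2\beta}=e^{-\beta s}|\eta'|^{2\beta}$, which is integrable against $E$. If $\beta=\beta_0$, we use $E(\eta')\le|\eta'|^{-m}$ and integrate in $y$. The integral converges because $j<m-n<j+1$. The last assertion follows by dominated convergence.
\end{proof}

\subsection{Turning heat barriers into nonlinear barriers}
We need a corrector near the front. The function $\rho+\MM(1-\chi)/|f'(1)|$ belongs to $\cY$. So Proposition \ref{p:onto} provides $\zeta$ such that
$$
\MM\zeta=-\rho,\qquad\zeta-(1-\chi)/|f'(1)|\in\cY .
$$
Its tail has degree at most $\ell+1$, so that $|\zeta|+|\zeta'|\lesssim\langle z\rangle\varphi$ on $\RR_+$. Adding a large multiple of $\psi$, we may assume that $\zeta$ lies between two positive constants on $\RR_-$.

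Let $h(\tau,\eta)$ be smooth and radial, with $h(\tau,0)>0$, and let $\mu(t)$ be smooth. We set
$$
\xi(t)=\lambda^{-1}\ln h(\tau,0),\qquad r=e^{-\lambda\xi}h-G,\qquad Q(t,z)=Z(z)r(\tau,\eta)+\mu(t)\zeta(z)\vartheta(\eta),
$$
and we define $V=V[h,\mu]$ by
$$
V(t,z+\xi(t))=U(t,z)+Q(t,z).
$$
The point of the translation is that $r(\tau,0)=0$. So $Q$ is very small wherever the nonlinearity is active, even if $h-G$ is of order 1.

\begin{proposition}\label{p:bar}
Let $A\ge1$, $\beta\in[0,N]$ and $\e=t^{-\beta}$. Assume that on some time interval, and for one choice of the sign,
\begin{gather}
A^{-1}\le h(\tau,0)\le A,\qquad\|h-G\|_0\le A\e,\qquad\|h-G\|_3+|h_\tau(\tau,0)|\le A\e t^{1/50},\label{B1}\\
A^{-1}\e t^{-7/8}\le\pm\mu\le A\e t^{-3/4},\qquad|\mu'|\le A|\mu|\,t^{-1}\ln t,\label{B2}\\
\pm(h_\tau-\cA h)\ge A^{-1}\e t^{-1/8}E .\label{B3}
\end{gather}
Then $\pm\cN V\ge0$ on this interval, as soon as $t$ exceeds a time that does not depend on $h$ and $\mu$. Moreover
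\begin{align}
V&=U+Z(h-G)+O(\e t^{-1/4})ZE&&(z\ge t^{1/4}),\label{V1}\\
V&=U(t,z-\xi)+\mu\,\zeta\bigl(\min(z-\xi,0)\bigr)\un_{z\le0}+O(\e t^{-1/4})\psi&&(z\le t^{1/4}),\label{V2}\\
|V-U|&\lesssim\bigl(\|h-G\|_0+\e t^{-1/4}+t^{3/4}|\mu|\bigr)\Omega&&(z\in\RR).\label{V3}
\end{align}
\end{proposition}
\begin{proof}
Set $\e_1=\e t^{1/50}$. We have $\|r\|_3\lesssim\e_1$ and $|\xi'|\lesssim\e_1/t$. As $r$ is even and vanishes at $0$, we also have $|r|\lesssim\e_1\eta^2$ and $|r_\eta|\lesssim\e_1|\eta|$. With $\cP=\partial_t+\frac\gamma t\partial_z-\MM$,
$$
\cN V(t,z+\xi)=\cN U+\cP Q-\xi'(U+Q)_z-\bigl(f(U+Q)-f(U)-f'(\varphi)Q\bigr).
$$
Call a quantity \emph{negligible} if it is $O(\e t^{-9/10})\rho E+O(\e t^{-6/5})W$. The term $\cN U$ is negligible. We examine the others.

\smallskip\noindent{\bf 1. The diffusive term.} We claim that $\cP(Zr)-t^{-1}Z(r_\tau-\cA r)$ is negligible. It is $O(\e_1/t)$ for $z\le2$. For $z\ge2$, set $v=z^\ell r$. Since $\partial_{\eta\eta}(\eta^\ell r)=\eta^\ell\Delta r$, we have
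$$
v_t-\frac n{2t}v-dv_{zz}=\frac{z^\ell}t(r_\tau-\cA r),\qquad|v_{zzz}|+\frac{|v_z|}t\lesssim\frac{\e_1}t\bigl(\ell+t^{-1/2}z^\ell\bigr)E .
$$
Moreover $|(f'(\varphi)-f'(0))Zr|\lesssim\e_1t^{-1}z^2\varphi^2\lesssim\e_1t^{-1}\rho E$. The claim follows from \eqref{taylor}.

\smallskip\noindent{\bf 2. The translation.} By \eqref{U1}, \eqref{U3} and $|Z'+\lambda Z|\lesssim\rho$,
$$
\bigl|\xi'(U+Zr)_z+\lambda\xi'Z(G+r)\bigr|\lesssim\e_1(1+\e_1)t^{-1}\bigl(\rho E+t^{-1/3}W\bigr),
$$
which is negligible.

\smallskip\noindent{\bf 3. The corrector.} We claim that $(\cP-\xi'\partial_z)(\mu\zeta\vartheta)-\mu\rho\vartheta$ is negligible. Both $\zeta\vartheta$ and its $z$-derivative are $O(\sqrt t\,W)$. So the terms coming from $\partial_t$, $t^{-1}\partial_z$ and $\xi'\partial_z$ are $O(|\mu|t^{-1/2+1/50})W$. The commutator $\MM(\zeta\vartheta)-\vartheta\MM\zeta$ is supported where $z$ is comparable to $\sqrt t$. There, $e^{\lambda z}\zeta$ is a polynomial of degree at most $\ell+1$, up to exponentially small terms. By \eqref{taylor}, the commutator is $O(t^{-1/2})W$.

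\smallskip\noindent{\bf 4. The nonlinear term.} It is $O\bigl((|U-\varphi|+|Q|)|Q|\bigr)$. On $\RR_-$ this is $O(t^{-1/2}|\mu|)$. On $\RR_+$ we have $|Q|\lesssim|\mu|\langle z\rangle^2\varphi$, because $\e_1/t\lesssim|\mu|$. Together with \eqref{U2}, this gives the bound $t^{-1/3}|\mu|\rho E$. Both bounds are negligible.

\smallskip
Since $h=e^{\lambda\xi}(G+r)$ and $\cA G=0$, we have $t\lambda\xi'(G+r)+r_\tau-\cA r=e^{-\lambda\xi}(h_\tau-\cA h)$. Hence
$$
\cN V(t,z+\xi)=\frac{Z\,(h_\tau-\cA h)}{t\,h(\tau,0)}+\mu\rho\vartheta+\hbox{negligible terms}.
$$
The first two terms have the required sign, and their sum has size at least a multiple of $\e t^{-9/8}ZE+\e t^{-7/8}\rho\vartheta$. They dominate the negligible terms, because $\rho E\lesssim\rho\vartheta+t^{-1/2}ZE$ and $W\lesssim\rho\vartheta+ZE$.

It remains to describe $V$. We have $|\xi|\lesssim\|h-G\|_0\lesssim\e$. For $z\ge t^{1/4}$, integration of \eqref{U1} gives $U(t,z-\xi)-U(t,z)=(e^{\lambda\xi}-1)ZG+O(\e t^{-1/4})ZE$. Up to the same error, $Q(t,z-\xi)=e^{\lambda\xi}Zr$. This is \eqref{V1}. For $0\le z\le2t^{1/4}$ we have $|Q|\lesssim(\e_1t^{-1/2}+|\mu|t^{1/4})\psi$, and $Q=\mu\zeta$ on $\RR_-$. This gives \eqref{V2}. Estimate \eqref{V3} follows from these two and $|U_z|\lesssim\Omega$.
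\end{proof}

\subsection{The position of the front up to $O(1)$}
All comparisons will take place on $\{x\ge0\}$. The next lemma provides the boundary data.
\begin{lemma}\label{l:back}
There is $\omega>0$ such that $1-u(t,x)\lesssim e^{-\omega t}$ for $|x|\le1$.
\end{lemma}
\begin{proof}
Choose $\sigma\in(0,1/2)$ such that $f(u)\ge\frac12|f'(1)|(1-u)$ on $[1-\sigma,1]$. Let $\underline u\not\equiv0$ be smooth, supported in $[-1,1]$, with values in $[0,1/2]$. By the hair trigger effect, $u(t_0,\cdot)\ge\underline u$ for some $t_0$. Also, the solution with datum $\underline u$ exceeds $1-\sigma$ on $[-2,2]$ for all $t\ge t_1$, for some $t_1>0$. It is then above $\underline u(\cdot\pm1)$. By iteration, $u\ge1-\sigma$ for $|x|\le c_1t+1$ and large $t$, where $c_1=1/(2t_1)$. On $|x|\le c_1t$, the function $Ce^{-\omega t}\cosh(\sigma'x)$ is an upper barrier for $1-u$, provided that $\omega\le c_1\sigma'$ and $\omega+\Lambda(\sigma')\le\frac12|f'(1)|$.
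\end{proof}

\begin{proposition}\label{p:trap}
Let $\beta_1=\min(1/16,\beta_0/2)$. For all $x_0$ and $\alpha$, there are $L$ and $C$ such that, for large $t$ and $x\ge-1$,
\begin{equation}\label{trap}
U(t,z+L)-Ct^{-\beta_1}\Omega\le u\le U(t,z-L)+Ct^{-\beta_1}\Omega .
\end{equation}
\end{proposition}
\begin{proof}
Take $h^\pm=G\pm t^{-\beta_1}(E-BG)$ and $\mu^\pm=\pm t^{-\beta_1-3/4}$. For large $B$,
$$
\pm(h^\pm_\tau-\cA h^\pm)=t^{-\beta_1}\bigl(-\cA E-\beta_1E+\beta_1BG\bigr)\gtrsim t^{-\beta_1}E .
$$
So Proposition \ref{p:bar}, with $\beta=\beta_1$, shows that $V^\pm=V[h^\pm,\mu^\pm]$ are a super- and a sub-solution for $t\ge T_0$. So are their translates. We may enlarge $T_0$ so that the following holds for $t\ge T_0$.

By \eqref{U3} and $\psi\lesssim1-\varphi$, we have $U\le1+Ct^{-9/10}$ on $\RR_-$. With \eqref{U2}, this gives $V^-\le1-c_2t^{-13/16}$ on $\RR$, for some $c_2>0$. Also $V^+\ge1$ for $z\le-ct/2$. Thus, by Lemma \ref{l:back}, the inequalities
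\begin{equation}\label{trap2}
V^-(t,z+L)\le u\le V^+(t,z-L)
\end{equation}
hold for $x\in[-1,0]$ and $t\ge T_0$, whatever $L\ge0$.

By \eqref{U1} and \eqref{V1}, we have $V^\pm=Z(h^\pm+O(t^{-1/4})E)$ for $z\ge t^{1/4}$. So $V^-(T_0,z)<0$ and $V^+(T_0,z)\gtrsim z^{-p}e^{-\lambda z}$ for large $z$. In view of \eqref{V2}, $V^+(T_0,\cdot)$ is positive everywhere. On the other hand $u(T_0,x)=O(x^{-p}e^{-\lambda x})$. To see this, compare $u$ with $Ce^{Ct}\phi(x)$, where $\phi$ is smooth, positive, constant on $\RR_-$ and equal to $x^{-p}e^{-\lambda x}$ for $x\ge1$. Therefore, if $L$ is large, \eqref{trap2} holds at $t=T_0$ for all $x\ge-1$. The comparison principle propagates it, and \eqref{V3} gives \eqref{trap}.
\end{proof}

\section{Large time convergence}\label{s:conv}
Given $x_0$, $\alpha$ and $\beta\in[0,\beta_0)$, consider the property
\begin{equation}
|u-U|\lesssim t^{-\beta}\Omega\qquad\hbox{for large $t$ and }x\ge-1 .\tag{$\mathrm P_\beta$}
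\end{equation}
By Proposition \ref{p:trap}, $(\mathrm P_0)$ always holds. We are going to increase $\beta$ by steps of fixed size. Set $\kappa=10^{-3}$, and define
$$
q(t,\eta)=\frac{u-U}Z\qquad\hbox{at the point }z=\eta\sqrt t\ge1 .
$$
Under $(\mathrm P_\beta)$ we have $|q|\lesssim t^{-\beta}E$. Moreover \eqref{trap} and \eqref{U1} imply
\begin{equation}\label{trap3}
e^{-\lambda L}G-Ct^{-\beta_1}E\le G+q\le e^{\lambda L}G+Ct^{-\beta_1}E\qquad(\eta\ge t^{-1/4}).
\end{equation}

\subsection{Regularity in the diffusive zone}
The nonlocal equation does not regularise, but it damps small scale oscillations. This is all we need.
\begin{lemma}\label{l:reg}
Assume $(\mathrm P_\beta)$. If $T$ is large, $\eta,\eta'\ge T^{-\kappa}$ and $|\eta-\eta'|\le T^{-4\kappa}$, then
$$
|q(T,\eta)-q(T,\eta')|\lesssim T^{-\beta-\kappa}E(\eta).
$$
\end{lemma}
\begin{proof}
For $t\in[T/2,T]$, use the coordinate $y=x-ct+\gamma\ln T-x_0$. It equals $z+O(1)$, and it equals $z$ at $t=T$. The function $v=e^{\lambda y}(u-U)$ solves $v_t=\II v+F$, where $v$ and $F$ are $O(T)$ on $\RR$. For $y\ge T^{1/4}$, we have $|v|\lesssim T^{-\beta}y^\ell E$ and $|F|\lesssim T^{-\beta-2}y^\ell E$.

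The operator $e^{s\II}$ is the convolution with a probability measure $\Pi_s$, and $\int e^{ky}\Pi_s(dy)=e^{sD(\lambda+k)}$. Take $s=T^{1-4\kappa}$. As $D$ has a double zero at $\lambda$, we have $\Pi_{s'}(\{|y|\ge R\})\lesssim e^{-R/\sqrt s}$ for all $s'\le s$. Write Duhamel's formula on $[T-s,T]$ at a point $y\ge T^{1/2-\kappa}$. The points at distance more than $y/2$ contribute $O(T^2e^{-y/2\sqrt s})=O(T^{-\beta-1})E$. At the other points, the weight $y^\ell E$ is comparable to its value at $y$. So, for $|a|\le T^{1/2-4\kappa}$,
$$
|v(T,y+a)-v(T,y)|\lesssim T^{-\beta}y^\ell E\,\bigl(\|\Pi_s(\cdot+a)-\Pi_s\|_{TV}+T^{-1}\bigr).
$$
In the local case $\Pi_s$ is Gaussian. In the nonlocal case, let $K_*=e^{\lambda y}K$ and $M=\int K_*$. Then $\Pi_s$ is the sum of an atom of mass $e^{-Ms}$ and of a density, whose Fourier transform has modulus $e^{-Ms}|e^{s\hat K_*(k)}-1|$. On bounded sets, this is $O(e^{-c_3sk^2})$ for some $c_3>0$. For large $|k|$ it is at most $s|\hat K_*(k)|e^{-Ms/2}$. So, in both cases, the derivative of the density has $L^2$ norm $O(s^{-3/4})$. We apply the Cauchy-Schwarz inequality on $\{|y|\le T^\kappa\sqrt s\}$, and the tail bound outside. The total variation above is then $O(|a|s^{-1/2}T^{\kappa/2}+T^{-1})=O(T^{-\kappa})$. It remains to divide by $y^\ell$, whose relative variation is $O(T^{-3\kappa})$.
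\end{proof}
For a large integer $i$ and $T=e^i$, let $g_i$ be the convolution in $\RR^n$ of $q(T,|\eta|)\un_{|\eta|\ge T^{-\kappa}}$ with a radial mollifier of radius $T^{-4\kappa}$. Under $(\mathrm P_\beta)$,
\begin{equation}\label{gi}
\|g_i\|_0\lesssim T^{-\beta},\qquad\|g_i\|_3\lesssim T^{-\beta+12\kappa},\qquad|g_i-q(T,\cdot)|\lesssim T^{-\beta-\kappa}E\ \hbox{ for }|\eta|\ge2T^{-\kappa}.
\end{equation}
We set $\bar g_{i+1}=S(1)g_i$, and $\bar g(\tau)=S(\tau-i)\bar g_i$ for $i\le\tau<i+1$.

\subsection{Comparison with the heat flow}
\begin{proposition}\label{p:step}
Assume $(\mathrm P_\beta)$. Then, for large $t$ and $i$,
\begin{align}
q&=\bar g(\tau)+O(t^{-\beta-\kappa})E&&(\eta\ge t^{-1/4}),\label{S1}\\
|u-U|&\lesssim\bigl(\|\bar g(\tau)\|_0+t^{-\beta-\kappa}\bigr)\Omega&&(x\ge-1),\label{S2}\\
u&=U\bigl(t,z-\lambda^{-1}\ln(1+\bar g(\tau,0))\bigr)+O(t^{-\beta-\kappa})&&(z\hbox{ bounded}),\label{S3}\\
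\|\bar g_{i+1}-S(1)\bar g_i\|_0&\lesssim e^{-(\beta+\kappa)i}.\label{S4}
\end{align}
\end{proposition}
\begin{proof}
Let $T=e^i$ and $\e=T^{-\beta}$. There is $B$, independent of $i$, such that at time $T$ and for $x\ge-1$,
\begin{gather}
U(T,z+B\e)-B\e T^{-3/4}\un_{z\le0}\le u\le U(T,z-B\e)+B\e T^{-3/4}\un_{z\le0}\qquad(z\le T^{1/4}),\label{in1}\\
e^{-\lambda B\e}G\le G+q\le e^{\lambda B\e}G\qquad(T^{-1/4}\le\eta\le1).\label{in2}
\end{gather}
If $\beta>0$, this follows from $(\mathrm P_\beta)$ and \eqref{mono}. If $\beta=0$, it follows from \eqref{trap}, \eqref{trap3} and \eqref{mono}, with $B=L+1$.

\smallskip\noindent{\bf 1. The barriers.} Let $\vartheta_T(\eta)=\vartheta(T^\kappa|\eta|/2)$. For $i\le\tau\le i+2$, and $B_1$ to be chosen, define
\begin{gather*}
h_0^\pm=(1-\vartheta_T)(G+g_i)+\vartheta_T\,e^{\pm2\lambda B\e}G,\\
h^\pm(\tau)=S(\tau-i)h_0^\pm\pm B_1\e T^{-\kappa}e^{B_0(\tau-i)}E,\qquad\mu^\pm=\pm B_1\e T^{-3/4-(\tau-i)/16}.
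\end{gather*}
Conditions \eqref{B2} and \eqref{B3} hold. The norm bounds in \eqref{B1} follow from \eqref{gi}, since $12\kappa<1/50$. The lower bound on $h^\pm(\tau,0)$ is clear if $\beta>0$. If $\beta=0$, then \eqref{trap3} and \eqref{gi} give $h_0^\pm\ge e^{-2\lambda B}G-o(1)E$, and $S(\tau-i)$ preserves an inequality of this form. Hence $V^\pm=V[h^\pm,\mu^\pm]$ are a super- and a sub-solution on $[T,e^2T]$, when $i$ is large.

\smallskip\noindent{\bf 2. The ordering.} Let $t=T$. Use \eqref{gi} where $\vartheta_T\ne1$, and \eqref{in2} where $\vartheta_T\ne0$. This gives
$$
\pm(h^\pm-G-q)\ge(B_1-C)\e T^{-\kappa}E\qquad(\eta\ge T^{-1/4}),
$$
with $C$ independent of $B_1$. If $B_1>C$, then \eqref{V1} yields $V^-\le u\le V^+$ for $z\ge T^{1/4}$.

The translations at time $T$ are $\xi^\pm=\pm2B\e+O(\e T^{-\kappa})$. By \eqref{V2} and \eqref{mono}, for $z\le T^{1/4}$,
$$
\pm\bigl(V^\pm(T,z)-U(T,z\mp B\e)\bigr)\ge\e T^{-3/4}\Bigl(B_1\inf_{\RR_-}\zeta-o(1)\Bigr)\un_{z\le0}.
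$$
We fix $B_1>C$ such that $B_1\inf_{\RR_-}\zeta>B$. Then \eqref{in1} gives the ordering for $z\le T^{1/4}$ as well.

For $x\in[-1,0]$ and $T\le t\le e^2T$, both $u$ and $U$ are exponentially close to 1, by Lemma \ref{l:back} and \eqref{U3}. At these points $|\mu^\pm\zeta|\gtrsim\e T^{-7/8}$, so the ordering also holds there. By comparison, $V^-\le u\le V^+$ for $x\ge-1$ and $T\le t\le e^2T$.

\smallskip\noindent{\bf 3. Conclusion.} The function $h_0^\pm-G-g_i$ is $O(\e)$ and is supported in $\{|\eta|\le4T^{-\kappa}\}$. By \eqref{small}, for $i+1\le\tau<i+2$,
$$
h^\pm(\tau)=G+\bar g(\tau)+O(\e T^{-\kappa})E,\qquad t^{3/4}|\mu^\pm|\lesssim\e T^{-1/16}.
$$
So \eqref{S1}, \eqref{S2} and \eqref{S3} follow from \eqref{V1}, \eqref{V3} and \eqref{V2} respectively. Finally, \eqref{S1} at $\tau=i$, together with \eqref{gi}, gives $g_i-\bar g_i=O(\e T^{-\kappa})E+O(\e)\un_{|\eta|\le2T^{-\kappa}}$. Applying $S(1)$ and \eqref{small} yields \eqref{S4}.
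\end{proof}
Estimate \eqref{S2} and the definition of $\bar g$ have the following consequence.
\begin{corollary}\label{c:gain}
Assume $(\mathrm P_\beta)$, and let $\beta'\le\beta+\kappa$, $\beta'<\beta_0$. If $|q|\lesssim t^{-\beta'}E$ for $\eta\ge t^{-\kappa}$, then $(\mathrm P_{\beta'})$ holds.
\end{corollary}

\subsection{Final argument}
\begin{proof}[Proof of Theorem \ref{t:main}]
Assume $(\mathrm P_\beta)$. Let $\beta'<\beta_0$ satisfy $\beta<\beta'\le\beta+\kappa/2$, with no integer in $(\beta,\beta')$. We show that $(\mathrm P_{\beta'})$ holds, after a change of $x_0$ if $\beta=0$, and of $\alpha_\beta$ if $\beta$ is a positive integer.

Let $\mathsf r_i=\bar g_{i+1}-S(1)\bar g_i$, which is bounded by \eqref{S4}. Write
$$
\bar g_i=\sum_{k\le\beta'}\pi_k(\bar g_i)G_k+\bar g_i^\perp,
$$
and decompose $\mathsf r_i$ in the same way. For a fixed $i_0$ we have
\begin{equation}\label{duh}
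\bar g_i^\perp=S(i-i_0)\bar g_{i_0}^\perp+\sum_{i_0\le i'<i}S(i-1-i')\,\mathsf r_{i'}^\perp .
\end{equation}
Since $\beta'<\beta+\kappa$, Lemma \ref{l:spec} gives $\|\bar g_i^\perp\|_0\lesssim e^{-\beta'i}$. For $k\le\beta'$, the sequence $e^{ki}\pi_k(\bar g_i)$ has increments $O(e^{(k-\beta-\kappa)i})$. So it converges, with an error of the same order. Its limit is zero if $k<\beta$, because $\|\bar g_i\|_0\lesssim e^{-\beta i}$. With \eqref{S1}, we obtain
\begin{equation}\label{mode}
q=a\,t^{-\beta}G_\beta+O(t^{-\beta'})E\qquad(\eta\ge t^{-1/4}),
\end{equation}
where the first term is absent unless $\beta$ is an integer. There are three cases.
\begin{itemize}
\item[---] If $\beta$ is not an integer, Corollary \ref{c:gain} gives $(\mathrm P_{\beta'})$.
\item[---] If $\beta=0$, then $1+a>0$ by \eqref{trap3}. By \eqref{U1} and \eqref{mode}, $u=Z\bigl((1+a)G+O(t^{-\beta'})E\bigr)$ for $z\ge t^{1/4}$. We add $\lambda^{-1}\ln(1+a)$ to $x_0$. The new function $q$ is $O(t^{-\beta'})E$ for $\eta\ge t^{-\kappa}$, and $(\mathrm P_0)$ still holds. Corollary \ref{c:gain} applies.
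\item[---] If $\beta=k\ge1$, we add $a$ to $\alpha_k$. By \eqref{U4}, the new function $q$ is $O(t^{-\beta'})E$ for $\eta\ge t^{-\kappa}$, and $(\mathrm P_{k-\kappa/2})$ holds for the new $U$. Corollary \ref{c:gain} applies again.
\end{itemize}
Starting from $(\mathrm P_0)$, we reach any $\beta<\beta_0$ in finitely many steps. The constant $x_0$, and each $\alpha_k$ with $k<\beta_0$, are modified only once. We call $x_\infty$ the final value of $x_0$.

As $\Omega$ is bounded, $u=U+O(t^{-\beta})$ uniformly in $x\ge0$. By \eqref{U5}, the definition of the $u_j$ and Taylor's formula, this is \eqref{main}. The degrees, and the dependence on $u_0$, follow from the weights in Proposition \ref{p:formal}. Indeed, a monomial of weight at most $j$ which contains $\tau^{\lfloor j/2\rfloor}$ contains no $\alpha_k$. The values \eqref{coef} were found in Section \ref{s:coef}.
\end{proof}

\subsection{The first term produced by the tail of the datum}
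\begin{proof}[Proof of Theorem \ref{t:sharp}]
Choose $\beta\in(\beta_0-\kappa/2,\beta_0)$, with no multiple of $1/2$ in $[\beta,\beta_0]$. Choose $x_0$ and $\alpha$ such that $(\mathrm P_\beta)$ holds.

In the coordinate $y=x-ct$, the function $v=e^{\lambda y}u$ solves $v_t=\II v+F$. On bounded time intervals, $F$ is bounded and is $O(e^{-\lambda y})$ at $+\infty$. The measures $\Pi_t$ have exponential tails, so Duhamel's formula gives $v(t,y)\sim y^{-p}$ as $y\to+\infty$, for each $t$. Hence $q(t,\eta)\sim e^{-\lambda x_0}t^{-\beta_0}\eta^{-m}$ as $\eta\to+\infty$. It follows that $\bar g_i(\eta)\sim e^{-\lambda x_0}e^{-\beta_0i}|\eta|^{-m}$, for each $i$.

Kummer's function $G_*(\eta)={}_1F_1(m/2;n/2;-\eta^2/4d)$ satisfies
$$
\cA G_*=-\beta_0G_*,\qquad G_*(0)=1,\qquad G_*(\eta)\sim\frac{\Gamma(n/2)}{\Gamma(-\beta_0)}\Bigl(\frac{\eta^2}{4d}\Bigr)^{-m/2}.
$$
The last constant is nonzero, as $\beta_0\notin\NN$. So there is $a_*\ne0$ such that $\tilde g_i=\bar g_i-a_*e^{-\beta_0i}G_*$ is $o(E)$ at infinity, for every $i$. This sequence satisfies \eqref{S4}, and $\|\tilde g_i\|_0\lesssim e^{-\beta i}$. Every integer $k<\beta_0$ is less than $\beta$. So, as in the preceding proof, $\pi_k(\tilde g_i)=O(e^{-(\beta+\kappa)i})$. Formula \eqref{duh} and Lemma \ref{l:spec}, at the exponent $\beta_0$, now give
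$$
\limsup_{i\to+\infty}e^{\beta_0i}\|\tilde g_i\|_0\lesssim e^{-\kappa i_0/2}
$$
for every large $i_0$. Therefore $\bar g(\tau,0)=(a_*+o(1))t^{-\beta_0}$. By \eqref{S3}, we have $u-U=(a_*/\lambda+o(1))t^{-\beta_0}\psi$ for bounded $z$. Finally, $U$ differs from the truncated expansion in \eqref{main} by $o(t^{-\beta_0})$.
\end{proof}

\section{Bibliographical elements, comments, open questions}\label{s:bib}
\subsection*{Pulled fronts}
For the Laplacian, the logarithmic delay is due to Bramson \cite{Br}. The analytic approach through a heat equation ahead of the front comes from Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}, and was completed in \cite{NRR1}. The $t^{-1/2}$ term was predicted by Ebert and van Saarloos \cite{EvS} and proved in \cite{NRR2}. The term $t^{-1}\ln t$ was predicted by Berestycki, Brunet and Derrida \cite{BBD1,BBD2}.

The closest rigorous work is that of Graham \cite{G1}. He treats $u_t=u_{xx}+u-u^2$, for compact perturbations of a step, with an error $O(t^{-3/2+\e})$. He also predicts, without proof, an expansion to all orders, together with the degrees in $\ln t$ and the universality of the leading logarithms. Theorem \ref{t:main} proves this prediction. In the pulled case, the values \eqref{coef} and the thresholds $p>3$ and $p>4$ for the two corrections are those expected from \cite{EvS,BBD1,BBD2}; what is new here is the proof.

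For integral diffusion, A\"id\'ekon's theorem on branching random walks \cite{Ai} locates the front up to $o(1)$ for special reaction terms. Graham \cite{G2} obtains the delay up to $O(1)$ for Fisher-KPP terms and very general kernels. Roquejoffre \cite{R} reaches $o(1)$ for the kernels considered here, first for Fisher-KPP terms and then for other pulled fronts. We know of no earlier proof of a term beyond the constant in the nonlocal case. A spectral approach to pulled fronts, which needs no comparison principle, is developed by Avery and Scheel \cite{AS}.

\subsection*{Pushmi-pullyu fronts}
The name is due to An, Henderson and Ryzhik \cite{AHR1}. For the Laplacian, Giletti \cite{Gi} obtained the delay $\frac1{2\lambda}\ln t$ up to $o(\ln t)$. It is proved up to $o(1)$ in \cite{AHR2}, for a class of reaction terms with a convexity property and for data steeper than the wave. Rates of convergence are derived from the front location in \cite{AHR3}. The next two terms were derived informally in \cite{AHR1} for the Burgers-FKPP equation; they agree with Corollary \ref{c:level} when $\lambda=d=1$ and $d_3=0$. In the nonlocal case, the transition is described at the level of the waves by Wu, Xiao and Zhou \cite{WXZ}, and convergence is listed as an open question in \cite[Chapter 5]{R}. The example of Section 1.1 is a nonlocal analogue of the critical cubic of Hadeler and Rothe \cite{HR}.

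\subsection*{The methods (Sections \ref{s:wave} to \ref{s:conv})}
Lemma \ref{l:wave} is essentially known, see Carr and Chmaj \cite{CC} and \cite[Chapter 3]{R}. The matched series of Section \ref{s:app} follow the scheme of \cite{EvS,NRR2,G1}, adapted here to integral operators and to a Neumann condition. Barriers made of a moving translate of the front go back to Fife and McLeod \cite{FM}. Lemma \ref{l:spec} is a pointwise version of estimates of Gallay and Wayne \cite{GW}. Restarting the comparison at large times from the solution itself is an idea of \cite[Chapter 4]{R}. Gaining accuracy from scale to scale, by comparison with a limiting equation, is in the spirit of Avellaneda and Lin \cite{AL}. The main new ingredient is Proposition \ref{p:bar}. It holds at every amplitude and in both regimes, and it uses neither a sign condition on $f(u)-f'(0)u$ nor intersection numbers.

\subsection*{Open questions}
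We have kept the kernel even, smooth and compactly supported, and we have assumed $f'(1)<0$. One expects the same expansions for the more general kernels of \cite{G2}, under suitable moment conditions, and on lattices. This is not proved here. Our estimates are also not uniform as $f$ approaches the transition between pulled and pushed fronts. It would be interesting to justify, in this limit, the cross-over computed by Derrida \cite{De} on a solvable model.

\begin{thebibliography}{99}
\bibitem{Ai} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, Ann. Probab. 41 (2013).
\bibitem{AHR1} J. An, C. Henderson, L. Ryzhik, Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation, arXiv:2108.07861.
\bibitem{AHR2} J. An, C. Henderson, L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.
\bibitem{AHR3} J. An, C. Henderson, L. Ryzhik, Front location determines convergence rate to traveling waves, arXiv:2307.09523.
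\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978).
\bibitem{AL} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987).
\bibitem{AS} M. Avery, A. Scheel, Universal selection of pulled fronts, arXiv:2012.06443.
\bibitem{BBD1} J. Berestycki, \'E. Brunet, B. Derrida, Exact solution and precise asymptotics of a Fisher-KPP type front, arXiv:1705.08416.
\bibitem{BBD2} J. Berestycki, \'E. Brunet, B. Derrida, A new approach to computing the asymptotics of the position of Fisher-KPP fronts, arXiv:1802.03262.
\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. 44 (1983).
\bibitem{CC} J. Carr, A. Chmaj, Uniqueness of travelling waves for nonlocal monostable equations, Proc. Amer. Math. Soc. 132 (2004).
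\bibitem{De} B. Derrida, Cross-overs of Bramson's shift at the transition between pulled and pushed fronts, arXiv:2211.07537.
\bibitem{EvS} U. Ebert, W. van Saarloos, Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts, Physica D 146 (2000).
\bibitem{FM} P.C. Fife, J.B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977).
\bibitem{GW} T. Gallay, C.E. Wayne, Invariant manifolds and the long-time asymptotics of the Navier-Stokes and vorticity equations on $\RR^2$, Arch. Rational Mech. Anal. 163 (2002).
\bibitem{Gi} T. Giletti, Monostable pulled fronts and logarithmic drifts, NoDEA 29 (2022).
\bibitem{G1} C. Graham, Precise asymptotics for Fisher-KPP fronts, Nonlinearity 32 (2019).
\bibitem{G2} C. Graham, The Bramson correction for Fisher-KPP equations with nonlocal diffusion, arXiv:2005.04524.
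\bibitem{HR} K.P. Hadeler, F. Rothe, Travelling fronts in nonlinear diffusion equations, J. Math. Biol. 2 (1975).
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, Netw. Heterog. Media 8 (2013).
\bibitem{NRR1} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, Chin. Ann. Math. Ser. B 38 (2017).
\bibitem{NRR2} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Refined long time asymptotics for Fisher-KPP fronts, arXiv:1607.08802.
\bibitem{R} J.-M. Roquejoffre, \emph{The dynamics of front propagation in nonlocal reaction-diffusion equations}, monograph, version of December 2023.
\bibitem{WXZ} C.-H. Wu, D. Xiao, M. Zhou, On the propagation speed of the single monostable equation, arXiv:2408.10480.
\end{thebibliography}
\end{document}
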